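\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\corr}{\operatorname{cor}}

\begin{document}

\title[Kloosterman sums in the Selberg range]{Cancellation in sums of Kloosterman sums throughout the Selberg range}
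\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(m,n,c,\nu)$ be the Kloosterman sums of a cofinite Fuchsian group with a cusp and a multiplier $\nu$ of real weight. We save a power of $x$ over the trivial bound for
\[
\sum_{c\le x}\frac{S(m,n,c,\nu)}{c}
\]
whenever $\max(|m|,|n|)$ lies between two arbitrary positive powers of $x$. The saving is independent of the group and of the multiplier. For the eta multiplier we save a power over Weil's bound for $x$ as small as $|mn|^{\eps}$, provided that the square-free parts of $24m-23$ and $24n-23$ are distinct and their product is at most $x^{2-\eps}$. The main tool is a method for bilinear exponential sums over arbitrary well-spaced sets of real points, which works at every polynomial frequency.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\Gamma\subset\SL_2(\R)$ be a cofinite Fuchsian group in which the stabilizer of $\infty$ is generated by $-I$ and $T=(\begin{smallmatrix}1&1\\0&1\end{smallmatrix})$. Let $\nu$ be a unitary multiplier system for $\Gamma$ of weight $k\in\R$. Write $e(x)=e^{2\pi ix}$, define $\alpha_\nu\in[0,1)$ by $\nu(T)=e(-\alpha_\nu)$, and put $\tilde n=n-\alpha_\nu$. For $m,n\in\Z$ and $c>0$ the associated Kloosterman sum is
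\begin{equation}\label{def}
S(m,n,c,\nu):=\sum_{\substack{0\le a,d<c\\ \gamma=(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})\in\Gamma}}\overline{\nu}(\gamma)\,e\Big(\frac{\tilde ma+\tilde nd}{c}\Big).
\end{equation}
We are concerned with the sums
\begin{equation}\label{sum}
\sum_{c\le x}\frac{S(m,n,c,\nu)}{c}
\end{equation}
when $m$ and $n$ are large. Following Sarnak and Tsimerman \cite{ST}, we call $x\le|mn|^{1/2}$ the Selberg range.

For the classical Kloosterman sums, the uniform version of the Linnik--Selberg conjecture \cite{ST,Se} predicts that \eqref{sum} is $O((|mn|x)^\eps)$. In particular there should be cancellation as soon as $x$ exceeds any fixed power of $|mn|$, however small. Kuznetsov \cite{Ku} obtained the bound $x^{1/6+\eps}$ for fixed $m,n>0$. The uniform version of his theorem in \cite{ST} contains a term $(mn)^{1/6}$. This is the value at which Weil's bound $x^{1/2}$ meets the contribution $\sqrt{mn}/x$ of the holomorphic forms, and nothing is gained over Weil's bound for $x\le (mn)^{1/3}$.

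Uniform bounds in half-integral weight are due to Ahlgren and Andersen \cite{AA}, Dunn \cite{Du} and Sun \cite{Su1,Su2}. Let $\chi$ be the multiplier of the Dedekind eta function on $\SL_2(\Z)$, and write
\begin{equation}\label{st}
24m-23=m_0^2s,\qquad 24n-23=n_0^2t,
\end{equation}
with $m_0,n_0\ge1$ and $s,t$ square-free. For $m,n>0$ and $(s,t)\ne(1,1)$, Dunn \cite[Theorem 1.3]{Du} proved that
\begin{equation}\label{dunn}
\sum_{c\le x}\frac{S(m,n,c,\chi)}{c}\ll_\eps\Big(x^{\frac16}+(st)^{\frac14}+(st)^{\frac1{12}}(mn)^{\frac16}+(mnst)^{\frac18+\frac\theta4}\Big)(mnx)^\eps,
\end{equation}
where $\theta=7/64$ is admissible. The term $(mn)^{1/6}$ appears here for the same reason.

For general $\Gamma$ and $\nu$ there is no analogue of Weil's bound, and the trivial bound for \eqref{sum} is $O(x)$. These sums were studied by Selberg \cite{Se}, Goldfeld and Sarnak \cite{GS}, Good \cite{Go} and Pribitkin \cite{Pr}. Spectral methods lose a positive power of $|mn|$, so they give nothing once $|mn|$ exceeds a certain power of $x$. Our first theorem removes this limitation for every group and every multiplier.

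\begin{theorem}\label{thm1}
For every $\eps>0$ there is a $\delta>0$, depending only on $\eps$, with the following property. Let $\Gamma$ and $\nu$ be as above. If $x\ge2$, $m,n\in\Z$ and $\lambda\in\R$ satisfy
\[
x^\eps\le\max(|\tilde m|,|\tilde n|)\le x^{1/\eps},\qquad |\lambda|\le x^{1/\eps},
\]
then
\[
\sum_{c\le x}\frac{S(m,n,c,\nu)}{c}\,e\Big(\frac{\lambda}{c}\Big)\ll_{\Gamma,\eps}x^{1-\delta}.
\]
\end{theorem}

\begin{remark}
Some upper and lower bound on $\max(|\tilde m|,|\tilde n|)$ is needed. For the classical sums there is no cancellation when $m=n=0$ or $m=n=\lfloor x\rfloor!$. The implied constant does not depend on $\nu$ or $k$. Taking the multipliers of real powers of $\eta$, as in \cite{Va}, we obtain for Dedekind sums
\[
\sum_{c\le x}\frac1c\sum_{\substack{d\bmod c\\(d,c)=1}}e\big(r\,s(d,c)\big)\ll_\eps x^{1-\delta}\qquad(r\in\R,\ x^\eps\le|r|/12\le x^{1/\eps}).
\]
\end{remark}

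The interest of Theorem \ref{thm1} lies in non-arithmetic groups, noncongruence subgroups and general real weights. For the eta multiplier the bound to beat is $x^{1/2}$, and the same method beats it.

\begin{theorem}\label{thm2}
For every $\eps>0$ there is a $\delta>0$ with the following property. Let $m,n\in\Z$ and $x\ge2$, and suppose that in \eqref{st} we have
\[
s\neq t,\qquad |st|\le x^{2-\eps},\qquad x^\eps\le m_0n_0\le x^{1/\eps}.
\]
Then
\[
\sum_{c\le x}\frac{S(m,n,c,\chi)}{c}\ll_\eps x^{\frac12-\delta}.
\]
\end{theorem}

Thus, for $s\ne t$, there is a power saving in the part of the Selberg range where $x\ge|st|^{1/2}|mn|^{\eps}$. For bounded $s$ and $t$ this is every length at which the conjectured bound would give one. In particular the exponent $1/6$ of $mn$ in \eqref{dunn} can be lowered.

\begin{cor}\label{cor}
There is an absolute constant $\delta>0$ such that, if $m,n>0$, $s\neq t$ and $st\le(mn)^\delta$, then for all $x\ge1$ we have
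\[
\sum_{c\le x}\frac{S(m,n,c,\chi)}{c}\ll_\eps\big(x^{\frac16}+(mn)^{\frac16-\delta}\big)(mnx)^\eps.
\]
\end{cor}

We do not improve the exponent of $x$, and we gain nothing over Weil's bound when $|st|\ge x^2$. Our values of $\delta$ are effective but very small.

The proofs use no trace formula. We factor the elements of $\Gamma$, as in work of Bourgain and Kontorovich \cite{BK} and Bourgain and Dyatlov \cite{BD}, and arrive at a bilinear exponential sum. Its variables run over sets of real points with no known additive structure, and its frequency is an arbitrarily large power of the number of points. The following theorem is the simplest case of our treatment of such sums.

\begin{theorem}\label{thm3}
Let $f$ be real-valued and analytic on a neighbourhood of $[0,1]^2$. Suppose that on $[0,1]^2$ it is not a finite sum of products $f_i(x)g_i(y)$. For every $B\ge1$ there is a $\delta=\delta(f,B)>0$ such that
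\[
\sum_{x\in\mathcal X}\sum_{y\in\mathcal Y}a_xb_y\,e\big(Kf(x,y)\big)\ll_{f,B}N^{2-\delta}
\]
whenever $\mathcal X,\mathcal Y\subset[0,1)$ are $1/N$-separated, $|a_x|,|b_y|\le1$ and $1\le N\le K\le N^B$.
\end{theorem}

The conclusion fails for $f(x,y)=xy$ and $K=N^2$, and this is the point at which the double large sieve \cite{BI} stops. When the points form arithmetic progressions, larger $K$ can be treated by the methods of Weyl and Vinogradov.

As in Vinogradov's method, we first use H\"older's inequality to turn one large bilinear sum into very many phases which all correlate with the same measure. In place of his mean value theorem we use Proposition \ref{list}. It says that only $N^{O(B^2)}$ essentially different polynomial phases of size $N^B$ can correlate with a well-distributed measure, \emph{where the exponent does not depend on the degree}. The proof follows the phases through a chain of scales, and in this respect it resembles the Erd\H os--Kahane argument for Bernoulli convolutions (see \cite{PSS}). For Theorem \ref{thm2} we also use Sali\'e's evaluation and the passage from roots of quadratic congruences to quadratic forms, as in \cite{DFI,Ho}. The estimates of those papers require the frequency to be below a fixed power of the modulus.

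Sections \ref{pre} and \ref{cusps} contain what we need about $\Gamma$. Proposition \ref{list} is proved in Section \ref{poly}, and the bilinear estimates, including Theorem \ref{thm3}, in Section \ref{bil}. In Section \ref{orb} we prove a general bound for sums over orbits. From it we deduce Theorem \ref{thm1} in Section \ref{pf1}, and Theorem \ref{thm2} and Corollary \ref{cor} in Section \ref{pf2}.

\section{Preliminaries}\label{pre}

We refer to \cite{Iw} for background. Implied constants may depend on $\Gamma$. We write $a_g,b_g,c_g,d_g$ for the entries of $g\in\SL_2(\R)$. If $c_g\ne0$ we put $x_g:=-d_g/c_g$, so that
\begin{equation}\label{mob}
gz=g\infty+\frac1{c_g^2(x_g-z)}.
\end{equation}

Let $j(g,z)=c_gz+d_g$, take arguments in $(-\pi,\pi]$, and put
\[
\omega(g,h):=\exp\big(ik[\arg j(g,hz)+\arg j(h,z)-\arg j(gh,z)]\big).
\]
The expression in square brackets is a multiple of $2\pi$ independent of $z\in\HH$, and $\omega$ is a cocycle. A multiplier system satisfies $|\nu|=1$, $\nu(-I)=e^{-\pi ik}$ and $\nu(\gamma_1\gamma_2)=\nu(\gamma_1)\nu(\gamma_2)\omega(\gamma_1,\gamma_2)$. The ranges of the three arguments show that
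\begin{equation}\label{om}
\omega(g,h)=1\qquad\text{if } c_g>0,\ c_h\ne0,\ c_{gh}>0,
\end{equation}
and also that $\omega(\gamma,-\gamma^{-1})=1$ if $c_\gamma>0$. The summand in \eqref{def} depends only on the double coset of $\gamma$ under $\Gamma_\infty:=\langle T\rangle$. The substitution $\gamma\mapsto-\gamma^{-1}$ therefore gives
\begin{equation}\label{sym}
S(m,n,c,\nu)=e^{\pi ik}\,\overline{S(n,m,c,\nu)}.
\end{equation}

Let $\fa$ run over a set of inequivalent cusps, with scaling matrices $\sigma_\fa$ and $\sigma_\infty=I$. Put
\[
\cG_\fa:=\{g\in\Gamma\sigma_\fa:c_g>0\}.
\]
We have $c_g\gg1$ on $\cG_\fa$. By Shimizu's lemma, a non-zero lower left entry in $\Gamma$ or $\sigma_\fa^{-1}\Gamma\sigma_\fa$ has absolute value at least $1$. Applying this to $g'g^{-1}$ and $g^{-1}g'$, where $g,g'\in\cG_\fa$, we find that
\begin{equation}\label{space}
|x_g-x_{g'}|\ge\frac1{c_gc_{g'}}\ \text{ if }\Gamma_\infty g\ne\Gamma_\infty g',\qquad
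|g\infty-g'\infty|\ge\frac1{c_gc_{g'}}\ \text{ if } g\Gamma_\infty\ne g'\Gamma_\infty.
\end{equation}
Every $z\in\HH$ satisfies $\Im g^{-1}z\gg1$ for some $\fa$ and some $g\in\Gamma\sigma_\fa$. Taking $z=y+iU^{-2}$ gives a form of Dirichlet's theorem: if $U$ is large, then for every $y\in\R$ there are $\fa$ and $g\in\cG_\fa$ with
\begin{equation}\label{dir}
c_g\ll U,\qquad |y-g\infty|\ll\frac1{c_gU}.
\end{equation}

The group $\SL_2(\R)$ acts on real binary quadratic forms by $gQ=Q\circ g^{-1}$. Put $A_Q:=Q(1,0)$. If $A_Q\neq0$, define $y_Q,w_Q\in\R$ by
\[
Q(v_1,v_2)=A_Q\big((v_1-y_Qv_2)^2-w_Qv_2^2\big).
\]
The roots $y_Q\pm\sqrt{w_Q}$ are moved by \eqref{mob}. Hence, when $c_gA_Q\ne0$ and $(x_g-y_Q)^2\ne w_Q$,
\begin{equation}\label{act}
\begin{gathered}
A_{gQ}=A_Qc_g^2\big((x_g-y_Q)^2-w_Q\big),\qquad A_{gQ}^2w_{gQ}=A_Q^2w_Q,\\
y_{gQ}=g\infty+\frac1{c_g^2}\cdot\frac{x_g-y_Q}{(x_g-y_Q)^2-w_Q}.
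\end{gathered}
\end{equation}

\section{The distribution of cusps}\label{cusps}

We need to know that the points $(x_g,c_g)$ do not cluster. The range of $\rho$ in the next lemma does not depend on the spectral gap of $\Gamma$, and this is why $\delta$ in Theorem \ref{thm1} does not depend on $\Gamma$.

\begin{lemma}\label{box}
Let $R\ge1$ and $R^{-1/12}\le\rho\le1$. The number of $g\in\Gamma_\infty\backslash\cG_\fa$ such that $R/4\le c_g\le4R$ and $(x_g,c_g/R)$ lies in a given square of side $\rho$ is $O(\rho^2R^2)$.
\end{lemma}

\begin{proof}
We begin with the resolvent argument of \cite{GS}. For $h\in\Z$ and $\Re s>1$ let
\[
Z_h(s):=\sum_{g\in\Gamma_\infty\backslash\cG_\fa/\Gamma_\infty}\frac{e(hx_g)}{c_g^{2s}},\qquad
P_h(z,s):=\sum_{g\in\Gamma\sigma_\fa/\pm\Gamma_\infty}p(g^{-1}z),
\]
where $p(u+iy)=y^se^{-y}e(hu)$. The function $P_h(\cdot,s)$ is $\Gamma$-invariant and bounded, uniformly in $h$ and $\Im s$. It satisfies
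\[
\big(\Delta+s(1-s)\big)P_h(\cdot,s)=-2sP_h(\cdot,s+1)+(1-4\pi^2h^2)P_h(\cdot,s+2).
\]
The spectrum of $-\Delta$ on $L^2(\Gamma\backslash\HH)$ below $1/4$ consists of finitely many points $s_j(1-s_j)$, with distinct $s_j\in(1/2,1]$. So $P_h(\cdot,s)$ continues as an $L^2$-valued function to $\Re s>1/2$, with at most simple poles at the $s_j$. Fix $s_*\in(1/2,3/4)$ smaller than every $s_j$. The norm of the resolvent is the reciprocal of the distance to the spectrum. Hence $\|P_h(\cdot,s)\|_2\ll1+h^2$ on the line $\Re s=s_*$, and also when $s_*\le\Re s\le2$ and $|\Im s|\ge1$.

For $c_g>0$ we have $|g^{-1}z-x_g|=c_g^{-2}|z-g\infty|^{-1}$. Unfolding, and replacing the two exponential factors of $p(g^{-1}z)$ by $e(hx_g)$, we obtain for $1\le y\le2$ that
\[
\int_0^1P_h(u+iy,s)\,du=\sqrt\pi\,\frac{\Gamma(s-\frac12)}{\Gamma(s)}y^{1-s}Z_h(s)+O(1+|h|).
\]
The error term is holomorphic, and obeys this bound, for $1/2<\Re s<3$. Multiply by $y^{s-1}$ and integrate over $y$. We see that $Z_h$ continues to $\Re s>1/2$ with at most simple poles at the $s_j$, and that $Z_h(s)\ll(1+h^2)|s|^{1/2}$ in the two regions above.

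Let $\phi$ be a smooth $1$-periodic bump function of width $O(\rho)$ which majorizes the horizontal side of the square. Then $\sum_h|\hat\phi(h)|(1+h^2)\ll\rho^{-2}$. Let $\psi$ be smooth and supported in $[1/8,8]$, with Mellin transform $\tilde\psi$. Mellin inversion and a shift to $\Re s=s_*$ give
\begin{equation}\label{mel}
\sum_{g\in\Gamma_\infty\backslash\cG_\fa/\Gamma_\infty}\phi(x_g)\psi(c_g/R)=\sum_jb_j\tilde\psi(2s_j)+O\big(R^{3/2}\rho^{-2}\|\psi\|_{C^2}\big),
\end{equation}
where the $b_j$ do not depend on $\psi$. Choose fixed functions $\psi_i$ with $\tilde\psi_i(2s_j)=\delta_{ij}$. For these the left side of \eqref{mel} is $O(\rho R^2)$ by \eqref{space}, so $b_j\ll\rho R^2$. Now let $\psi$ be a bump function of width $O(\rho)$ which majorizes the vertical side of the square within $[1/4,4]$. Then \eqref{mel} is $\ll\rho^2R^2+R^{3/2}\rho^{-4}\ll\rho^2R^2$.
\end{proof}

\section{Polynomial phases with large correlation}\label{poly}

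Call a complex measure $\alpha$ on $[0,1)^2$ \emph{$N$-flat} if $|\alpha|(S)\le N^{-2}$ for every half-open square $S$ of side $1/N$ with sides parallel to the axes. Such a measure is $N'$-flat when $N/N'$ is an integer, and $\alpha/4$ is $N'$-flat for every $N'\le N$.

We use coordinates $(x,r)$. For a half-open interval $I\subset[0,1)$ and a real function $\Phi$, let $\|\Phi\|_I$ be the oscillation of $\Phi$ on $I\times[0,1)$, that is, its supremum minus its infimum. Put
\[
\corr_I(\Phi):=\frac1{|I|}\Big|\int_{I\times[0,1)}e(\Phi)\,d\alpha\Big|.
\]
We omit $I$ when $I=[0,1)$. By \emph{rescaling} $I$ we mean restricting $\alpha/|I|$ to $I\times[0,1)$ and stretching $I$ onto $[0,1)$. If $1/|I|$ is an integer, this turns an $N$-flat measure into an $N|I|$-flat measure.

Let $\mathcal P_d$ be the space of real polynomials of degree at most $d$ in $x$ and at most $2$ in $r$, taken modulo constants. It has dimension $3d+2$, and each $\|\cdot\|_I$ is a norm on it. Van der Corput's lemma for polynomials \cite[Proposition 2.1]{SW} states that
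\begin{equation}\label{vdc}
\iint_{[0,1]^2}e(\Psi)\,dx\,dr\ll_d\|\Psi\|^{-1/(d+2)}\qquad(\Psi\in\mathcal P_d).
\end{equation}

\begin{prop}\label{list}
Let $d,B,R\ge1$ be integers, let $N=R^{4d}$, and let $\alpha$ be $N$-flat. There is a $C=C(d,B)$ such that for $0<\vartheta\le1$ the set
\[
\mathcal L:=\{\Phi\in\mathcal P_d:\ \|\Phi\|\le N^B,\ \corr(\Phi)\ge\vartheta\}
\]
can be covered by $O_{d,B}(\vartheta^{-C}N^{5B^2})$ balls of radius $1$.
\end{prop}

\begin{proof}
The whole ball $\|\Phi\|\le N^B$ is covered by $O(N^{B(3d+2)})$ unit balls. So we may assume that $N$ is large and $\vartheta\ge N^{-1/8}$. Let $\mathcal F$ be a maximal $1$-separated subset of $\mathcal L$. It suffices to bound $|\mathcal F|$.

Divide $[0,1)$ into $R$ equal intervals, divide each of these into $R$ equal intervals, and continue for $J=2d$ generations. All the resulting intervals $I$ satisfy $\corr_I\le1$, and $\corr_I$ is at most the mean of $\corr_{I'}$ over the children $I'$ of $I$. Thus if $\corr_I(\Phi)\ge\vartheta'$, then a proportion at least $\vartheta'/2$ of the children have $\corr_{I'}(\Phi)\ge\vartheta'/2$. For each $\Phi\in\mathcal F$, it follows that a proportion $\gg\vartheta^J$ of the chains $[0,1)=I_0\supset I_1\supset\dots\supset I_J$ satisfy
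\begin{equation}\label{chain}
\corr_{I_j}(\Phi)\ge2^{-J}\vartheta\qquad(0\le j\le J).
\end{equation}
We can therefore fix a chain for which \eqref{chain} holds on a subset $\mathcal F'\subset\mathcal F$ with $|\mathcal F'|\gg\vartheta^J|\mathcal F|$. Let $M_j$ be the least number of unit balls for $\|\cdot\|_{I_j}$ which cover $\mathcal F'$. Then $|\mathcal F'|\ll M_0$.

The interval $I_J$ has length $N^{-1/2}$. After rescaling it, the coefficient of $x^ir^l$ in any $\Phi\in\mathcal F$ is $O(N^{B-i/2})$. Hence
\begin{equation}\label{MJ}
M_J\ll\prod_{i=0}^{2B}N^{3(B-i/2)}\le N^{5B^2}.
\end{equation}

We claim that $M_j\ll\vartheta^{-O_d(1)}M_{j+1}$ for $0\le j<J$. Consider a unit ball for $\|\cdot\|_{I_{j+1}}$, with centre $\Phi_0$. For each $\Phi\in\mathcal F'$ in this ball put $\Psi=\Phi-\Phi_0$. Since $\Psi$ has degree at most $d$ in $x$, we have $\|\Psi\|_{I_j}\ll R^d=N^{1/4}$.

Rescale $I_j$. The measure becomes $N^{1/2}$-flat, and $\nabla\Psi\ll N^{1/4}$. Divide $[0,1)^2$ into squares of side $N^{-1/2}$. Let $F$ be the function which is constant on each square and has the same integral over it as the rescaled measure $e(\Phi_0)\,d\alpha$. Then $|F|\le1$. Since $\Psi$ varies by $O(N^{-1/4})$ on each square, \eqref{chain} gives
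\[
\Big|\iint Fe(\Psi)\,dx\,dr\Big|\ge2^{-J}\vartheta-O(N^{-1/4})\gg\vartheta.
\]
Suppose that $\Psi_1,\dots,\Psi_M$ arise in this way and have mutual distances at least $H$. Cauchy's inequality and \eqref{vdc} give
\[
M^2\vartheta^2\ll\sum_{i,i'\le M}\Big|\iint e(\Psi_i-\Psi_{i'})\,dx\,dr\Big|\ll M+M^2H^{-1/(d+2)}.
\]
If $H$ is a large multiple of $\vartheta^{-2(d+2)}$, this forces $M\ll\vartheta^{-2}$. So the $\Phi$ in question are covered by $O(\vartheta^{-2}H^{3d+2})$ unit balls for $\|\cdot\|_{I_j}$, which proves the claim. Applying the claim $J$ times and using \eqref{MJ} finishes the proof.
\end{proof}

\section{Bilinear sums and the proof of Theorem \ref{thm3}}\label{bil}

Fix integers $B,\ell\ge1$ and put $d=8\ell B$. Let $N$ be a large perfect $8d$-th power and put $\tau=N^{-1/(8\ell)}$. In this section $I$ runs over the partition of $[0,1)$ into intervals of length $\tau$.

Let $\alpha$ be $N$-flat. Let $\cV$ be a finite set with complex weights $\beta_v$ such that $\sum_v|\beta_v|\ll1$. For $v\in\cV$ let $\Phi_v$ be a smooth real function on $[0,1]^2$ which is a polynomial of degree at most $2$ in $r$, and suppose that $\partial_x^j\Phi_v\ll N^B$ for $0\le j\le d+1$. For $\bv=(v_1,\dots,v_\ell)\in\cV^\ell$ and $\cT\subset\cV^\ell$ write
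\[
\Phi_\bv:=\Phi_{v_1}+\dots+\Phi_{v_\ell},\qquad\beta_\bv:=\beta_{v_1}\cdots\beta_{v_\ell},\qquad\mu(\cT):=\sum_{\bv\in\cT}|\beta_\bv|.
\]

\begin{lemma}\label{crit}
Let $\kappa>0$. Suppose that there are sets $\cT_I\subset\cV^\ell$ such that
\begin{enumerate}
\item[(i)] $\tau\sum_I\mu(\cV^\ell\setminus\cT_I)\ll N^{-\kappa}$;
\item[(ii)] $\mu\{\bv\in\cT_I:\|\Phi_\bv-\Phi_{\bv'}\|_I\le3\}\ll N^{-24B^2}$ for every $I$ and every $\bv'\in\cT_I$.
\end{enumerate}
Then there is a $\delta=\delta(B,\ell,\kappa)>0$ such that
\[
\mathcal B:=\sum_{v\in\cV}\beta_v\int e(\Phi_v)\,d\alpha\ll N^{-\delta}.
\]
\end{lemma}

\begin{proof}
By H\"older's inequality there is a measure $\alpha'$ with $|\alpha'|=|\alpha|$ such that
\[
|\mathcal B|^\ell\le\int\Big|\sum_v\beta_ve(\Phi_v)\Big|^\ell d|\alpha|=\sum_\bv\beta_\bv\int e(\Phi_\bv)\,d\alpha'\le\tau\sum_I\sum_\bv|\beta_\bv|\corr_I(\Phi_\bv).
\]
Here the correlations are taken with respect to $\alpha'$.

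Fix $I$. On $I\times[0,1)$ the function $\Phi_\bv$ differs by $O(N^B\tau^{d+1})=O(\tau)$ from its Taylor polynomial of degree $d$ in $x$. Rescale $I$ and apply Proposition \ref{list} with $N^{1/2}$ and $3B$ in place of $N$ and $B$. The Taylor polynomials with correlation at least $\vartheta$ lie in $O(\vartheta^{-C}N^{23B^2})$ unit balls. By (ii), the $\bv\in\cT_I$ which belong to one such ball have measure $O(N^{-24B^2})$. Using (i) for the tuples outside $\cT_I$, we obtain
\[
|\mathcal B|^\ell\ll N^{-\kappa}+\tau+\vartheta+\vartheta^{-C}N^{-1}.
\]
Now take $\vartheta=N^{-1/(C+1)}$.
\end{proof}

In both applications below we may assume that $N$ is large. Replacing $N$ by the largest perfect $8d$-th power not exceeding it affects the hypotheses only by bounded factors.

\begin{proof}[Proof of Theorem \ref{thm3}]
We may take $B$ to be an integer. Let $\ell=33B^2$, $\cV=\mathcal Y$, $\beta_y=b_y/N$ and $\Phi_y(x,r)=Kf(x,y)$. Let $\alpha$ be the product of $N^{-1}\sum_xa_x\delta_x$ with Lebesgue measure. Define
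\[
\Theta_x(\by):=\Big(\sum_{i\le\ell}\partial_x^jf(x,y_i)\Big)_{1\le j\le\ell},\qquad
\mathcal W(x,\by):=\det\big(\partial_x^j\partial_yf(x,y_i)\big)_{1\le i,j\le\ell}.
\]
Then $\mathcal W$ is the Jacobian of $\Theta_x$, and it is also the Wronskian of the analytic functions $\partial_x\partial_yf(\cdot,y_i)$. If it vanished identically, the functions $\partial_x\partial_yf(\cdot,y)$ would span a space of dimension less than $\ell$. Two integrations would then express $f$ as a finite sum of products. So $\mathcal W$ is a non-zero analytic function. It vanishes to bounded order on $[0,1]^{\ell+1}$, and hence the set where $|\mathcal W|\le\sigma$ has volume $O(\sigma^{\kappa'})$ for some $\kappa'>0$.

Let $x_I$ be the left endpoint of $I$, and let $\cT_I=\{\by\in\mathcal Y^\ell:|\mathcal W(x_I,\by)|\ge\tau\}$. Since $\mathcal W$ is Lipschitz and $\mathcal Y$ is $1/N$-separated, the left side of (i) is $O(\tau^{\kappa'})$.

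If $\|\Phi_\by-\Phi_{\by'}\|_I\le3$, then comparing the Taylor polynomials of degree $d$ gives
\[
\Theta_{x_I}(\by)-\Theta_{x_I}(\by')\ll K^{-1}\tau^{-\ell}\le N^{-7/8}.
\]
Cover $[0,1]^\ell$ by $O(\tau^{-\ell})$ cubes whose side is a small multiple of $\tau$. On a cube which meets $\cT_I$ we have $|\Theta_{x_I}(\by)-\Theta_{x_I}(\by'')|\gg\tau|\by-\by''|$. So the set in (ii) meets each cube in a set of diameter $O(N^{-3/4})$, and its measure is $\ll N^{1/8-3\ell/4}\le N^{-24B^2}$. The theorem follows from Lemma \ref{crit}.
\end{proof}

For Kloosterman sums we need the following variant, in which the phases are told apart by their poles.

\begin{prop}\label{rat}
Let $B\ge5$ be an integer, let $N\ge2$, and let $\alpha$ be $N$-flat. For $v$ in a finite set $\cV$ let
\[
\Phi_v(x,r)=P_v(r)\,\frac{x-y_v}{(x-y_v)^2-w_v}.
\]
Here $y_v,w_v$ are real with $2\le|y_v|\le4$ and $|w_v|\le N^{-2}$, and $P_v$ is a real polynomial of degree at most $2$ whose largest coefficient has absolute value in $[N^5,N^B]$. Suppose that $\sum_{y_v\in Y}|\beta_v|\le1/N$ for every interval $Y$ of length $1/N$. Then there is a $\delta=\delta(B)>0$ such that
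\[
\sum_v\beta_v\int e(\Phi_v)\,d\alpha\ll_BN^{-\delta}.
\]
\end{prop}

\begin{proof}
Take $\ell=24B^2$. Write $y_i,w_i,P_i$ for the data of $\bv$, and use primes for those of $\bv'$. For every $I$, let $\cT_I$ be the set of $\bv$ with $|y_i-y_j|\ge\tau$ for all $i\ne j$. Its complement has measure $O(\tau)$, which gives (i).

Let $\bv,\bv'\in\cT_I$ satisfy $\|\Phi_\bv-\Phi_{\bv'}\|_I\le3$. We claim that every $y_i$ is within $4/N$ of some $y'_j$. This confines $\bv$ to a set of measure $O(N^{-\ell})$, so it gives (ii) and the proposition.

Let $G$ be $\Phi_\bv-\Phi_{\bv'}$ minus a constant, chosen so that $|G|\le3$ on $I\times[0,1)$. Put
\[
q(x):=\prod_{j\le\ell}\big((x-y_j)^2-w_j\big)\big((x-y_j')^2-w_j'\big).
\]
For fixed $r\in[0,1)$, the function $qG$ is a polynomial in $x$ of degree at most $4\ell$ which is $O(1)$ on $I$. It is therefore $O(\tau^{-4\ell})$ on the complex disc $|x|\le5$.

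Suppose that $|y_i-y'_j|>4/N$ for all $j$, and consider the circle $|x-y_i|=2/N$. On it each of the $2\ell$ quadratic factors of $q$ has absolute value at least $3N^{-2}$. All but at most two of them are $\gg\tau^2$, because both tuples are $\tau$-separated. Hence $G\ll N^4\tau^{-8\ell}=N^5$ on the circle. The only poles of $G$ inside it are those of $\Phi_{v_i}$, so
\[
P_i(r)=\frac1{2\pi\sqrt{-1}}\oint_{|x-y_i|=2/N}G(x,r)\,dx\ll N^4\qquad(0\le r<1).
\]
For large $N$ this contradicts the assumption on $P_i$, and the claim follows.
\end{proof}

\section{Sums over orbits of quadratic forms}\label{orb}

Theorems \ref{thm1} and \ref{thm2} will both follow from the next proposition.

\begin{prop}\label{main}
Let $0<\eps<1$, $X\ge2$ and $E\ge1$. Let $\cQ$ be a $\Gamma$-invariant set of real binary quadratic forms, and let $\cQ_X$ be the subset on which $X/2\le A_Q\le4X$. Let $F$ be a function on $\{Q\in\cQ:A_Q\ne0\}$ with $|F|\le1$. Assume the following.
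\begin{enumerate}
\item[(a)] We have $|w_Q|\le X^{-\eps}$ on $\cQ_X$.
\item[(b)] Let $Y$ be an interval of length $\sigma\in[X^{-\eps/10},1]$. At most $E\sigma X$ forms in $\cQ_X$ have $y_Q\in Y$, and at most $E\sigma X$ have both $y_Q\in[0,1)$ and $A_Q/X\in Y$.
\item[(c)] For each cusp $\fa$ and each choice of the sign of $x_g-y_Q$, there is an identity
\[
F(gQ)=e\Big(P_Q\Big(\frac1{c_g}\Big)\frac{x_g-y_Q}{(x_g-y_Q)^2-w_Q}\Big)\sum_{i\le E}F_{1,i}(g)F_{2,i}(Q)
\]
for $g\in\cG_\fa$ and $Q\in\sigma_\fa^{-1}\cQ$ with $A_QA_{gQ}\ne0$. Here $|F_{1,i}|,|F_{2,i}|\le1$, and $P_Q$ is a real quadratic polynomial. In absolute value, its coefficients are at most $X^{1/\eps}$ and its leading coefficient is at least $X^\eps$.
\end{enumerate}
Then there is a $\delta=\delta(\eps)>0$ such that for $X\le X'\le2X$ we have
\[
\sum_{\substack{Q\in\cQ,\ 0\le y_Q<1\\X<A_Q\le X'}}F(Q)\ll_{\Gamma,\eps}E^2X^{1-\delta}.
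\]
\end{prop}

\begin{proof}
By (b) we may assume that $X$ is large. Put $U=X^{\eps/100}$ and $N=U^{1/20}$. Let $W\le U^{1/100}$ be a small positive power of $X$, to be chosen later.

\emph{Dissection.} By \eqref{dir} we can partition $[0,1)$ into intervals $I_g$, where $g\in\bigcup_\fa\cG_\fa$ represents distinct cosets $g\Gamma_\infty$ and \eqref{dir} holds for $y\in I_g$. We choose the representatives so that $x_g\in[0,1)$. By \eqref{space}, $O(C^2)$ of them have $c_g\le C$. Each double coset $\Gamma_\infty g\Gamma_\infty$ occurs $O(1)$ times.

Discard the $I_g$ with $c_g<U/W$. From each of the others remove the points with $|y-g\infty|<1/(WU^2)$. We have removed $O(U^2)$ intervals of total length $O(1/W)$, so by (b) we have lost $O(EX/W)$ terms. What remains is a family of $O(U^2)$ pairs $(g,I)$, where the $I\subset I_g$ are disjoint intervals and
\begin{equation}\label{range}
U/W\le c_g\ll U,\qquad 1\ll|y-x_g|\le W^3\quad\text{for }y\in g^{-1}I.
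\end{equation}
The contribution of $(g,I)$ is the sum of $F(gQ)$ over
\[
\cV(g,I):=\{Q\in\sigma_\fa^{-1}\cQ:\ X<A_{gQ}\le X',\ y_{gQ}\in I\}.
\]
For such $Q$ we have $|w_{gQ}|\le U^{-100}$ and $|y_{gQ}-g\infty|\ge1/(WU^2)$. Applying \eqref{act} to $g^{-1}$ shows that $A_Q\neq0$ and
\begin{equation}\label{near}
y_Q=g^{-1}y_{gQ}+O(U^{-90}),\qquad w_Q\ll U^{-90}.
\end{equation}

\emph{Separation of variables.} Divide $\R$ into cells of length $W^{-3}$. Classify the pairs $(g,I)$ according to $\fa$ and to the cells which contain $x_g$, $\log c_g$ and the two endpoints of $g^{-1}I$. By \eqref{range} there are $O(W^{19})$ classes. In each class fix one pair $(g_0,I_0)$, and replace every $\cV(g,I)$ by $\cV_0:=\cV(g_0,I_0)$.

To bound the error, let $Q$ lie in $\cV(g,I)\cup\cV_0$. By \eqref{act}, \eqref{range} and \eqref{near},
\[
A_{gQ}=A_{g_0Q}\big(1+O(W^{-3})\big),\qquad y_{gQ}=gy_Q+O(U^{-90}),\qquad y_{g_0Q}=g_0y_Q+O(U^{-90}).
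\]
If $Q$ lies in just one of the two sets, there are two possibilities. The first is that $y_Q$ is within $O(W^{-3})$ of an endpoint of $g^{-1}I$. Then $y_{gQ}$ is within $O(1/(WU^2))$ of an endpoint of $I$. The second is that $y_{gQ}\in I$ and $A_{gQ}$ is within $O(XW^{-3})$ of $X$ or $X'$. In both cases $gQ\in\cQ_X$. By (b) and the disjointness of the intervals $I$, the total error over all pairs is $O(EX/W)$.

\emph{The bilinear sum.} Fix a class, and let $x_0$ be the left endpoint of the cell which contains the $x_g$. The sign of $x_g-y_Q$ is the same for all $g$ in the class and all $Q\in\cV_0$. Split $\cV_0$ into $O(\log W)$ sets on which $2\Lambda\le|y_Q-x_0|<4\Lambda$, where $1\ll\Lambda\ll W^3$. Put $C=c_{g_0}/2$, and attach to $g$ and $Q$ the data
\[
(x,r)=\Big(\frac{x_g-x_0}\Lambda,\frac C{c_g}\Big)\in[0,1)^2,\qquad
y=\frac{y_Q-x_0}\Lambda,\quad w=\frac{w_Q}{\Lambda^2},\quad P(r)=\frac1\Lambda P_Q\Big(\frac rC\Big).
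\]
The phase in (c) now has the form required in Proposition \ref{rat}. Indeed $|w|\le N^{-2}$, the leading coefficient of $P$ is at least $U^{97}\ge N^5$ in absolute value, and all its coefficients are at most $N^B$ for some $B=B(\eps)$.

Lemma \ref{box} applies with $R=C$ and $\rho=1/N$. It shows that $O(W^3U^2N^{-2})$ pairs in the class have $(x,r)$ in a given square of side $1/N$. If $y$ lies in an interval of length $1/N$, then $y_{g_0Q}$ lies in an interval of length $O(W^2U^{-2}N^{-1})$. By (b) this happens for $O(EXW^2U^{-2}N^{-1})$ forms $Q\in\cV_0$. So Proposition \ref{rat} bounds the contribution of one class, one $\Lambda$ and one index $i$ in (c) by
\[
O\big(W^3U^2\cdot EXW^2U^{-2}\cdot N^{-\delta_1}\big),
\]
where $0<\delta_1=\delta_1(\eps)\le1$. The whole sum is therefore $\ll E^2XW^{25}N^{-\delta_1}+EX/W$. We take $W=N^{\delta_1/26}$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{pf1}

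We may assume that $\eps\le1/2$ and that $x$ is large. By \eqref{sym} we may also assume that $|\tilde m|\ge x^\eps$. The terms with $c\le x^{1/2}$ contribute $O(x^{1/2})$ by \eqref{space}. By partial summation it is enough to show that
\begin{equation}\label{goal}
\sum_{X<c^2\le X'}S(m,n,c,\nu)\,e\Big(\frac\lambda c\Big)\ll X^{1-\delta}\qquad(x\le X\le x^2,\ X\le X'\le2X).
\end{equation}

For $h\in\SL_2(\R)$ let $Q_h:=(c_hv_1-a_hv_2)^2$. Then $gQ_h=Q_{gh}$. If $c_h\ne0$, we have $A_{Q_h}=c_h^2$, $y_{Q_h}=h\infty$ and $w_{Q_h}=0$. Let $\cQ=\{Q_\gamma:\gamma\in\Gamma\}$. The forms in $\cQ$ with $A_Q\neq0$ correspond to the cosets in $\cG_\infty/\Gamma_\infty$, and we define
\[
F(Q_\gamma):=\overline\nu(\gamma)\,e\Big(\frac{\tilde ma_\gamma+\tilde nd_\gamma+\lambda}{c_\gamma}\Big)\qquad(\gamma\in\cG_\infty).
\]
The left side of \eqref{goal} is then the sum in Proposition \ref{main}. We check the hypotheses with $\eps/2$ in place of $\eps$ and with $E\ll1$. Condition (a) is trivial. The first part of (b) follows from \eqref{space}, and the second from Lemma \ref{box} with $R=X^{1/2}$.

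For (c), let $g\in\cG_\fa$ and $Q=Q_h$ with $h\in\sigma_\fa^{-1}\Gamma$ and $c_h\ne0$. Put $\gamma=gh$. Then $c_\gamma=c_gc_h(y_Q-x_g)$. Once the sign of $x_g-y_Q$ is fixed, we can choose $h$, depending only on $Q$, so that $c_\gamma>0$. The cocycle relation and \eqref{om} give
\[
\nu(\gamma)=\nu(g\sigma_\fa^{-1})\,\omega(g\sigma_\fa^{-1},\sigma_\fa)\cdot\nu(\sigma_\fa h)\,\omega(\sigma_\fa,h)^{-1},
\]
which is a function of $g$ times a function of $h$. Also
\[
\frac{a_\gamma}{c_\gamma}=g\infty+\frac1{c_g^2(x_g-y_Q)},\qquad
\frac{d_\gamma}{c_\gamma}=\frac{d_h}{c_h}+\frac1{c_h^2(x_g-y_Q)},\qquad
\frac1{c_\gamma}=\frac{-1}{c_gc_h(x_g-y_Q)}.
\]
So the identity in (c) holds, with one term in the sum and with
\[
P_Q(r)=\tilde mr^2-\frac{\lambda}{c_h}r+\frac{\tilde n}{c_h^2}.
\]
We have $|\tilde m|\ge X^{\eps/2}$. Since $|c_h|\gg1$, all the coefficients are at most $X^{2/\eps}$. Proposition \ref{main} now gives \eqref{goal}. \qed

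\section{Proofs of Theorem \ref{thm2} and Corollary \ref{cor}}\label{pf2}

Here $\Gamma=\SL_2(\Z)$. Put $m^*=24m-23$, $n^*=24n-23$, $h=m_0n_0$ and $D=st$. Note that $s\equiv t\equiv1\pmod{24}$. Write each modulus as $c=qc'$, where every prime factor of $q$ divides $6m^*n^*$ and $(c',6m^*n^*)=1$. We first record a form of Sali\'e's evaluation.

\begin{lemma}\label{salie}
There is a function $\xi_q$ on $(\Z/24q\Z)^2$, depending on $m$ and $n$, such that $|\xi_q|\le1$ and
\[
\frac{S(m,n,qc',\chi)}{qc'}=\frac1{\sqrt{c'}}\Big(\frac{c'}{|t|}\Big)\sum_{\substack{0\le b<c'\\b^2\equiv D\ (\mathrm{mod}\ c')}}\xi_q(b,c')\,e\Big(\frac{hb}{12qc'}\Big).
\]
\end{lemma}

\begin{proof}
Let $\gamma=(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})$ with $c,d>0$. By \cite[Section 4.1]{Kn}, $\chi(\gamma)$ equals $(\frac dc)$ for odd $c$, and $(\frac cd)$ for even $c$, times a root of unity which depends only on $\gamma$ modulo $24$. We have $b\equiv\overline{c'}(ad-1)/q\pmod{24}$. By quadratic reciprocity it follows that, for fixed $q$, the value $\chi(\gamma)$ is $(\frac d{c'})$ times a function of $a,d,c'$ modulo $24q$.

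Let $a$ and $d$ in \eqref{def} run over $[1,24c]$, divide by $24^2$, and apply the Chinese remainder theorem. This gives
\[
S(m,n,qc',\chi)=G_q(c')\sum_{d\bmod c'}\Big(\frac d{c'}\Big)e\Big(\frac{\overline{24q}\,(m^*\overline d+n^*d)}{c'}\Big),
\]
where $|G_q|\le q$ and $G_q$ has period $24q$. By Sali\'e's formula \cite[Lemma 12.4]{IK}, the last sum equals
\[
\epsilon_{c'}\sqrt{c'}\Big(\frac{24qn^*}{c'}\Big)\sum_{b^2\equiv D\ (\mathrm{mod}\ c')}e\Big(\frac{\overline{12q}\,hb}{c'}\Big),
\]
where $\epsilon_{c'}$ is $1$ or $i$ according as $c'\equiv1$ or $3\pmod4$. Finally we use
\[
\Big(\frac{n^*}{c'}\Big)=\Big(\frac{c'}{|t|}\Big),\qquad
\frac{\overline{12q}}{c'}\equiv\frac1{12qc'}-\frac{\overline{c'}}{12q}\pmod1,
\]
and we set $\xi_q(b,c')=0$ when $(c',24q)>1$.
\end{proof}

By Rankin's trick there are $O((|m^*n^*|x)^\eps)$ possible values $q\le x$. So Lemma \ref{salie} implies the Weil-type bound
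\begin{equation}\label{weil}
\sum_{\substack{c\le x\\ c'\le x'}}\frac{|S(m,n,c,\chi)|}c\ll_\eps(x')^{1/2}(|m^*n^*|x)^\eps\qquad(1\le x'\le x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that $\eps<1$ and that $x$ is large. Let $Z=x^\eta$, where $0<\eta\le\eps/10$ will be chosen later. By \eqref{weil}, the terms with $c'\le x/Z$ contribute at most $x^{1/2+o(1)}Z^{-1/2}$. The remaining terms have $q\le Z$.

Let $\cQ$ be the set of forms $A_1v_1^2-2bv_1v_2+A_2v_2^2$ with $A_1,b,A_2\in\Z$ and $b^2-A_1A_2=D$. The pairs $(b,c')$ with $0\le b<c'$ and $b^2\equiv D\pmod{c'}$ correspond to the $Q\in\cQ$ with $A_Q>0$ and $0\le y_Q<1$, through
\[
A_Q=c',\qquad y_Q=b/c',\qquad w_Q=D/(c')^2.
\]
If $Q(u,v)$ is the associated symmetric bilinear form, then
\begin{equation}\label{gram}
Q(u)Q(v)=Q(u,v)^2-D\det(u,v)^2\qquad(u,v\in\Z^2).
\end{equation}
Since $t\mid D$, the symbol $(\frac{Q(u)}{|t|})$ therefore takes the same value for all $u$ with $(Q(u),t)=1$. Call this value $\psi(Q)$, and put $\psi(Q)=0$ if there is no such $u$. This genus character is $\Gamma$-invariant, and it equals $(\frac{c'}{|t|})$ when $(c',t)=1$.

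We detect the condition $(c',6m^*n^*)=1$ by M\"obius inversion over $l\mid(c',6m^*n^*)$. The number of square roots of $D$ modulo $c'\le4x$ satisfies
\begin{equation}\label{roots}
\#\{b\bmod c':b^2\equiv D\}\le x^{o(1)}(c',D)^{1/2}.
\end{equation}
Hence the terms with $l>Z$ also contribute at most $x^{1/2+o(1)}Z^{-1/2}$. After partial summation we are left with $O(Z^2\log x)$ sums of the form
\begin{equation}\label{left}
X^{-1/2}\sum_{\substack{Q\in\cQ,\ 0\le y_Q<1\\X<A_Q\le X'}}F(Q),\qquad F(Q):=\psi(Q)\,\xi(Q)\,e(Hy_Q).
\end{equation}
Here $x/Z\le X\le x$, $X'\le2X$ and $H=h/(12q)$. The function $\xi$ is bounded by $1$ and depends only on $(A_1,b,A_2)$ modulo $L=24ql\le24Z^2$.

We check the hypotheses of Proposition \ref{main} with $\eps/2$ in place of $\eps$ and with $E\ll_\eta Z^8$. On $\cQ_X$ we have $|w_Q|\le4x^{-\eps}Z^2$, which gives (a). For (c), split $g$ into its at most $L^4$ residue classes modulo $L$. On each class $\psi(gQ)\xi(gQ)$ is a function of $Q$ alone. By \eqref{act} the required identity holds with $P_Q(r)=Hr^2$, and $X^{\eps/2}\le H\le X^{2/\eps}$. The second part of (b) follows from \eqref{roots}, since $\sigma\ge X^{-1/2}$.

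For the first part of (b), let $y_0\in Y$. The positive definite form
\[
\|v\|^2:=\sigma^{-1}(v_1-y_0v_2)^2+\sigma v_2^2
\]
has determinant $1$, so $\Z^2$ has a basis $u,v$ with $\|u\|\|v\|\le2$. Let $Q\in\cQ_X$ with $y_Q\in Y$. Since $|w_Q|\le\sigma^2$, the integer $Q(u,v)$ is $O(\sigma X\|u\|\|v\|)=O(\sigma X)$. The form $Q$ is determined by this integer together with $Q(u)$ and $Q(v)$. Because $s\ne t$, the number $D$ is not a square, so the right side of \eqref{gram} is not zero. The divisor bound now shows that there are at most $\sigma X^{1+o(1)}$ such forms.

By Proposition \ref{main}, each sum \eqref{left} is $O(Z^{16}x^{1/2-\delta_1})$, where $0<\delta_1=\delta_1(\eps)<1/2$. Altogether
\[
\sum_{c\le x}\frac{S(m,n,c,\chi)}c\ll x^{1/2+o(1)}Z^{-1/2}+Z^{19}x^{1/2-\delta_1}.
\]
The theorem follows on taking $\eta=\min(\eps/10,\delta_1/20)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
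We may assume that $mn$ is large. For $y\ge(mn)^{1/3}$, Dunn's estimates for the holomorphic and Maass contributions \cite[Lemma 7.1 and the proof of Proposition 11.1]{Du}, with $\theta=7/64$, give
\begin{equation}\label{dy}
\sum_{y\le c\le2y}\frac{S(m,n,c,\chi)}c\ll_\eps\Big(y^{\frac16}+(mnst)^{\frac{39}{256}}+(st)^{\frac14}\Big(1+\frac{\sqrt{mn}}y\Big)\Big)(mny)^\eps.
\end{equation}
His hypothesis on pentagonal numbers amounts to $(s,t)\ne(1,1)$, which holds here.

Let $\delta_0\le1/100$ be admissible in Theorem \ref{thm2} for $\eps=1/2$. Put $\delta=\delta_0/6$ and $x_0=(mn)^{(1+\delta_0)/3}$. If $x\le(mn)^{3/10}$, the corollary follows from \eqref{weil}. If $(mn)^{3/10}\le x\le2x_0$, Theorem \ref{thm2} applies and bounds the sum by $O(x_0^{1/2-\delta_0})=O((mn)^{1/6-\delta})$. For larger $x$ we remove dyadic intervals from the top until we reach this range. By \eqref{dy} with $y\ge x_0$, each of them contributes $O((x^{1/6}+(mn)^{1/6-\delta})(mnx)^\eps)$.
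\end{proof}

\end{document}
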